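\documentclass[aps,pra,amsmath,amssymb,amsfonts,nofootinbib]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lov}{\vartheta}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{An Exponential Separation and New Limitations for the Graph Invariant $\Psi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two results on the invariant $\Psi(G)$, the largest squared norm of a normalized Hamiltonian whose terms commute or anti-commute according to a graph $G$. This invariant lies between the independence number $\alpha(G)$ and the Lov\'asz theta function $\lov(G)$, and earlier constructions achieve $\Psi\approx\alpha^{1.066}$. Our first result is a separation: there are graphs on $n$ vertices with $\alpha(G)=O(\log n)$ and $\Psi(G)\geq n^{0.053}$. Thus $\Psi$ can be exponentially large in $\alpha$. Our second result is a limitation: if $\alpha(G)=2$, then $\Psi(G)\leq 4n^{7/23}$. So $\Psi$ cannot reach the order $n^{1/3}$ that $\lov$ attains on such graphs, which disproves the quantitative form of a conjecture of Hastings. We also improve the lower bound on the fractional chromatic number of the set of Pauli operators with expectation value at least $\epsilon$ in magnitude, from $\epsilon^{-2.07598}$ to $\epsilon^{-2.113}$.
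\end{abstract}
\maketitle

\section{Introduction and Background}
How large can the norm of a Hamiltonian be, if all we know is which of its terms commute and which anti-commute? A set of mutually commuting terms can be optimized simultaneously, and this gives a lower bound. The degree-$2$ sum-of-squares method gives an upper bound. Hastings and O'Donnell~\cite{HO} expressed these two bounds as graph invariants, and asked whether the lower bound is always the right answer. It is not~\cite{XSW,Hastings}. In this paper we ask how far from each bound the right answer can be.

We begin with definitions and a review of what is known.

\subsection{Graphs and the Invariant $\Psi(G)$}
Let $G$ be a graph with vertices $1,\ldots,n$, and let $\overline G$ be its complement. A \emph{realization} of $G$ is a list of Hermitian matrices $O_1,\ldots,O_n$ with $O_i^2=1$, such that $O_i$ and $O_j$ anti-commute when $i,j$ are adjacent and commute otherwise. For a real vector $v$, write $H_v=\sum_i v_iO_i$. Then
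\be
\label{Psidef}
\Psi(G)\equiv\max_{|J|=1}\Vert H_J\Vert^2=\max_{|\psi|=1}\sum_i\langle\psi|O_i|\psi\rangle^2,
\ee
where $|\cdot|$ is the $\ell_2$ norm. The second equality follows by maximizing $\langle\psi|H_J|\psi\rangle$ over $J$ first. The value is the same for every realization~\cite{XSW}. This invariant is also called the beta number~\cite{XSW} or, up to normalization, the commutation index~\cite{ACKK}. It obeys~\cite{HO,GHG}
$$\alpha(G)\leq\Psi(G)\leq\lov(G).$$

We will use two elementary facts. For any set $T$ of vertices and any state, $\sum_{i\in T}\langle O_i\rangle^2$ is at most the value of $\Psi$ on the subgraph induced by $T$. Also, if $v,w$ are supported on the same clique of $G$, then $\{H_v,H_w\}=2(v,w)$, where $(\cdot,\cdot)$ is the inner product. In particular, a clique has $\Psi=1$.

\subsection{Previous Work}
Xu, Schwonnek, and Winter~\cite{XSW} found the first graphs with $\Psi>\alpha$. The smallest is the complement of the seven-cycle, with $\alpha=2$ and $\Psi\geq(9+4\sqrt2)/7=2.09\ldots$ Hastings~\cite{Hastings} independently found a graph on $12$ vertices with $\alpha=2$ and $\Psi\geq 2.01$.

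Both $\alpha$ and $\Psi$ are multiplicative under the lexicographic product~\cite{XSW}. So, powers of the seven-vertex example have $\Psi\geq\alpha^{1.066}$ and $\Psi/\alpha\geq n^{0.0235}$. Stempin, Llorens, and Huber~\cite{SLH} recently used these powers to disprove a conjecture of King, Gosset, Kothari, and Babbush~\cite{KGKB} arising in shadow tomography. However, among lexicographic powers of any fixed graph, $\Psi$ is a fixed power of $\alpha$. We know of no earlier construction in which $\Psi$ is superpolynomial in $\alpha$.

Much more is known for $\lov$. If $\alpha(G)=2$, then $\lov(G)=O(n^{1/3})$~\cite{KK}, and Alon~\cite{Alon} constructed graphs attaining this order. Hastings~\cite{Hastings} conjectured that $\Psi$ can behave in the same way. This conjecture has a quantitative form, that $\Psi$ can be of order $n^{1/3}$ when $\alpha=2$, and a weaker qualitative form, that $\Psi$ is unbounded when $\alpha=2$.

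\subsection{Outline}
In \cref{separation} we prove our main result, \cref{thmsep}: there are graphs for which $\alpha$ is logarithmic in $n$ while $\Psi$ is a power of $n$. The operators are random Pauli operators with large expectation value in a tensor power of a $W$ state. In \cref{limitation} we turn to graphs with $\alpha=2$. We bound $\Psi(G)$ by the least eigenvalue of $\overline G$, and then prove that $\Psi(G)\leq 4n^{7/23}$. This disproves the quantitative form of the conjecture above. We do not settle the qualitative form; see \cref{open}. The two sections can be read independently.

\section{An Exponential Separation}
\label{separation}
In this section we prove the following.

\begin{theorem}
\label{thmsep}
Let $0<c<1-\log 25/\log 30=0.0536\ldots$ For all sufficiently large $n$, there is a graph $G$ on $n$ vertices, realized by Pauli operators $O_i$ on $O(\log n)$ qubits, such that
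$$\alpha(G)=O(\log n)\qquad\text{and}\qquad\Psi(G)\geq\Bigl\Vert\frac{1}{\sqrt n}\sum_iO_i\Bigr\Vert^2\geq n^c.$$
The implied constants depend only on $c$. In particular, the supremum of $\Psi(G)$ over graphs with $\alpha(G)\leq a$ is at least $2^{\Omega(a)}$.
\end{theorem}

The plan is to take a tensor power of a small example and keep a random subset of the operators. This follows the randomized graph products of Berman and Schnitger~\cite{BS}, which Feige~\cite{Feige} used to separate $\lov$ from $\alpha$; see also Ref.~\cite{AS}. There is an obstacle in our setting, however. Under tensor products, two anti-commutation signs cancel. The resulting graph is the XOR product~\cite{AL}, whose independence number can far exceed the product of the independence numbers. For example, the $n$ operators $O_i\otimes O_i$ always commute. So, we need an example for which the commuting subsets of \emph{every} tensor power can be controlled.

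\subsection{Example}
For $s,t\in\F^r$, let $X^sZ^t=\prod_aX_a^{s_a}\prod_aZ_a^{t_a}$, acting on $r$ qubits. We call $(s,t)$ the \emph{label} of this operator. Two such operators commute exactly when $s\cdot t'+s'\cdot t=0$. A subspace of $\F^{2r}$ on which this form vanishes is called \emph{isotropic}. The labels of any commuting set span an isotropic subspace, and every isotropic subspace is contained in a maximal one, which has dimension $r$.

Let $m\geq3$, let $e_1,\ldots,e_m$ be the standard basis of $\F^m$, and let $S\subset\F^m$ be the set of vectors of Hamming weight two. The $W$ state~\cite{DVC} on $m$ qubits is
$$|W\rangle=\frac1{\sqrt m}\sum_{a=1}^m|e_a\rangle.$$
Take $s=e_a+e_b\in S$ and any $t$ with $s\cdot t=0$, i.e., with $t_a=t_b$. Then $X^sZ^t$ is Hermitian and squares to the identity. The operator $X^s$ exchanges $|e_a\rangle$ with $|e_b\rangle$, and maps every other term of $|W\rangle$ to a basis state of weight three. Hence
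\be
\label{Wexp}
\langle W|X^sZ^t|W\rangle=\frac{(-1)^{t_a}+(-1)^{t_b}}{m}=\pm\frac2m.
\ee
The other $m-2$ bits of $t$ do not affect the expectation value, but they do affect the commutation relations. We will use this freedom to make commuting sets small.

\begin{definition}
Divide $mk$ qubits into $k$ blocks of $m$ qubits, and write $x^{(j)}$ for the $j$-th block of a vector $x\in\F^{mk}$. Let $\cP_{m,k}$ be the set of labels $(s,t)$ such that $s^{(j)}\in S$ and $s^{(j)}\cdot t^{(j)}=0$ for every $j$.
\end{definition}

This set has $\binom m2^k2^{(m-1)k}$ elements. By \cref{Wexp}, each of the corresponding operators has expectation value $\pm(2/m)^k$ in the state $|W\rangle^{\otimes k}$.

\subsection{Commuting Subsets of the Tensor Power}
Call an ordered pair $(x,y)$ of vectors in $\F^{mk}$ \emph{complementary} if, in every block $j$, one of $x^{(j)},y^{(j)}$ is zero and the other is in $S$. We will need to count such pairs in a subspace. We state the bound for cosets so that it can be proven by induction.

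\begin{lemma}
\label{lempairs}
Let $V$ be a subspace of $\F^{mk}$ and let $A,B$ be cosets of $V$. Then $A\times B$ contains at most $(3/2)^k|V|$ complementary pairs.
\begin{proof}
First let $k=1$. If $0\notin A$, then every complementary pair has $y=0$, so there are at most $|V|$ of them. The case $0\notin B$ is the same. Otherwise $A=B=V$, and there are $2|S\cap V|$ pairs. Regard $S\cap V$ as the edge set of a graph on $m$ vertices, and let its connected components have $d_1+1,d_2+1,\ldots$ vertices. The edges of a spanning forest are linearly independent, so $\sum_ld_l\leq d\equiv\dim V$. Therefore
$$2|S\cap V|\leq\sum_ld_l(d_l+1)\leq d(d+1)\leq\frac32\,2^d.$$
The last inequality holds for every integer $d\geq0$, with equality for $d=2,3$.

Now let $k>1$. Let $U$ be the projection of $V$ onto the first block, and let $V'=\{x':(0,x')\in V\}$, so that $|V|=|U||V'|$. The first blocks of elements of $A$ form a coset of $U$, and likewise for $B$. By the case $k=1$, there are at most $(3/2)|U|$ choices for the first blocks of a complementary pair. Given such a choice, the remaining blocks of $x$ range over a coset of $V'$, and so do the remaining blocks of $y$. By induction, there are at most $(3/2)^{k-1}|V'|$ ways to complete the pair.
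\end{proof}
\end{lemma}

\begin{lemma}
\label{lemiso}
For every isotropic subspace $L\subset\F^{2mk}$,
$$\frac{|L\cap\cP_{m,k}|}{|\cP_{m,k}|}\leq\Bigl(\frac{3}{m(m-1)}\Bigr)^k.$$
\begin{proof}
We may assume that $L$ is maximal, so that $\dim L=mk$. Let $V$ be the space of all $s$ such that $(s,t)\in L$ for some $t$. The space $\{t:(0,t)\in L\}$ has dimension $mk-\dim V$, and by isotropy it is contained in $V^\perp$. So it equals $V^\perp$. Hence, for each $s\in V$, the set $\{t:(s,t)\in L\}$ is a coset of $V^\perp$.

Fix $s\in V\cap S^k$. Let $V_s$ be the $k$-dimensional space of vectors $x$ with $x^{(j)}\in\{0,s^{(j)}\}$ for all $j$. Then $(s,t)\in\cP_{m,k}$ exactly when $t\in V_s^\perp$. A coset of $V^\perp$ either misses $V_s^\perp$ or meets it in a coset of $V^\perp\cap V_s^\perp=(V+V_s)^\perp$, and
$$|(V+V_s)^\perp|=\frac{2^{mk}}{|V+V_s|}=2^{(m-1)k}\frac{|V\cap V_s|}{|V|}.$$
Summing over $s$,
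$$|L\cap\cP_{m,k}|\leq\frac{2^{(m-1)k}}{|V|}\sum_{s\in V\cap S^k}|V\cap V_s|.$$
The sum counts pairs $(s,x)$ with $s\in V\cap S^k$ and $x\in V\cap V_s$. The map $(s,x)\mapsto(x,s+x)$ is a bijection from these to the complementary pairs in $V\times V$. By \cref{lempairs}, $|L\cap\cP_{m,k}|\leq2^{(m-1)k}(3/2)^k$. Dividing by $|\cP_{m,k}|$ gives the result.
\end{proof}
\end{lemma}

Remark: the graph defined by all of $\cP_{m,k}$ is already an explicit example, with
$$\frac{\Psi}{\alpha}\geq\Bigl(\frac4{m^2}\cdot\frac{m(m-1)}3\Bigr)^k=\Bigl(\frac{4(m-1)}{3m}\Bigr)^k.$$
This exceeds $1$ for $m\geq5$. For instance, $\cP_{5,1}$ gives a graph on $160$ vertices with $\alpha\leq24$ and $\Psi\geq25.6$. What matters below is that the ratio grows \emph{exponentially in the number of qubits}.

\subsection{Random Subgraphs}
From now on take $m=10$. Each operator then has squared expectation value $25^{-k}$, while an isotropic subspace contains at most a fraction $30^{-k}$ of the labels. We will sample a number of labels between $25^k$ and $30^k$.

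\begin{proof}[Proof of \cref{thmsep}]
Choose $b$ with $25<b<30$ and $1-\log25/\log b>c$. Choose a positive integer $D$ with $b\,(b/30)^D<1$. Let $k=\lceil\log n/\log b\rceil$, so that $b^{k-1}<n\leq b^k$, and let $r=10k$ be the number of qubits.

Draw $n$ labels $(s_i,t_i)$ independently and uniformly from $\cP_{10,k}$. Let $O_i=\pm X^{s_i}Z^{t_i}$, with the sign chosen so that $\langle O_i\rangle=5^{-k}$ in the state $|W\rangle^{\otimes k}$. Let $G$ be the graph on $\{1,\ldots,n\}$ realized by these operators; if a label is drawn twice, it gives two non-adjacent vertices. For every outcome,
$$\Bigl\Vert\frac1{\sqrt n}\sum_iO_i\Bigr\Vert^2\geq\frac n{25^k}\geq\frac1{25}\,n^{1-\log25/\log b},$$
and this is at least $n^c$ for large $n$.

Suppose $G$ has an independent set of size $(D+1)r$. Its labels span an isotropic subspace, which has dimension at most $r$. So we can divide the independent set into a set $I$ of size $r$ and a set $I'$ of size $Dr$, such that the labels of $I$ span an isotropic subspace containing all the labels of $I'$.

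Fix disjoint sets $I,I'$ of these sizes, and condition on the labels of $I$. If their span is isotropic, then by \cref{lemiso} each label of $I'$ lies in it with probability at most $30^{-k}$, independently. There are at most $n^{(D+1)r}$ choices of $I,I'$. Hence
$$\Pr[\alpha(G)\geq(D+1)r]\leq n^{(D+1)r}\,30^{-kDr}\leq\bigl(b\,(b/30)^D\bigr)^{kr}.$$
This is less than $1$, and it tends to zero as $n\to\infty$. So, with high probability, $\alpha(G)<10(D+1)k=O(\log n)$.
\end{proof}

For concrete constants, take $b=27$ and $D=32$. Then for every $k\geq 1$ there is a graph on $27^k$ vertices with $\alpha(G)<330k$ and $\Psi(G)\geq1.08^k$.

Remark: the bound on $\alpha$ in \cref{thmsep} is of the best possible order for Pauli operators on $r=O(\log n)$ qubits. At most $2r+1$ such operators can anti-commute pairwise, so the Erd\H{o}s--Szekeres bound on Ramsey numbers~\cite{ES} gives $n<\binom{\alpha+2r+1}{\alpha}$. This forces $\alpha=\Omega(\log n)$.

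\subsection{Fractional Coloring}
Given a state, consider the graph realized by all Pauli operators $P$ with $|\langle P\rangle|\geq\epsilon$. It was conjectured in Ref.~\cite{KGKB} that its fractional chromatic number $\chi_f$ is $O(\epsilon^{-2})$. Ref.~\cite{SLH} gave examples with $\chi_f=\Omega(\epsilon^{-2.07598})$, using a number of qubits polynomial in $1/\epsilon$. We obtain a larger exponent, with only logarithmically many qubits.

\begin{corollary}
For the state $|W\rangle^{\otimes k}$ with $m=10$, and for $\epsilon=5^{-k}$, we have $\chi_f\geq30^k\geq\epsilon^{-2.113}$.
\begin{proof}
The graph contains the graph of $\cP_{10,k}$ as an induced subgraph. The fractional chromatic number of that subgraph is at least its number of vertices divided by its independence number. By \cref{lemiso}, this is at least $30^k$. Finally, $\log30/\log5=2.1132\ldots$
\end{proof}
\end{corollary}

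\section{Graphs with Small Independence Number}
\label{limitation}
We now give upper bounds. The condition $\alpha(G)\leq2$ means that $\overline G$ has no triangles.

\begin{theorem}
\label{thmeig}
Suppose $\alpha(G)\leq2$, and let $-\tau$ be the least eigenvalue of the adjacency matrix of $\overline G$. Then
$$\Psi(G)\leq1+\sqrt{1+\tau}.$$
\end{theorem}

\begin{theorem}
\label{thmlim}
If $G$ has $n$ vertices and $\alpha(G)\leq2$, then $\Psi(G)\leq4n^{7/23}$.
\end{theorem}

Note that $7/23=0.304\ldots<1/3$. For Alon's graphs the gap is larger. He constructed~\cite{Alon}, for infinitely many $n$, a triangle-free graph $\overline G$ with $\tau=O(n^{1/3})$ and $\lov(G)=\Theta(n^{1/3})$. By \cref{thmeig}, these graphs have
$$\alpha(G)=2,\qquad\Psi(G)=O(n^{1/6}),\qquad\lov(G)=\Theta(n^{1/3}).$$
It was also conjectured in Ref.~\cite{Hastings} that $\lov$ can be arbitrarily larger than $\Psi$. That follows from multiplicativity~\cite{XSW}, applied to lexicographic powers of the five-cycle. Here we see that it happens even when $\alpha=2$.

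If one imposes only the anti-commutation relations, then $\lov(G)$ is attained~\cite{XSW}. So the proofs must use the commutation relations too. They do so through an operator identity of degree four, \cref{lemid}.

\subsection{Optimal States}
\label{optimal}
In this subsection $G$ is arbitrary. Write $\Psi=\Psi(G)$ and $\lambda=\sqrt\Psi$. Let $\psi$ attain the second maximum in \cref{Psidef}; expectation values are in this state unless we say otherwise. Set $J_i=\langle O_i\rangle/\lambda$ and $H=H_J$. Then $|J|=1$ and $\langle H\rangle=\lambda\geq\Vert H\Vert$, so
$$H\psi=\lambda\psi,\qquad\langle O_i\rangle=\lambda J_i.$$

Let $N(i)$ be the set of neighbors of $i$ in $\overline G$, i.e., the set of $j\neq i$ such that $O_j$ \emph{commutes} with $O_i$. Define
$$h_i=\sum_{j\in N(i)}J_jO_j,\qquad p_i=\sum_{j\in N(i)}J_j^2,\qquad u_i=O_ih_i,$$
and write $u_v=\sum_iv_iu_i$ for a real vector $v$. Each $u_i$ is Hermitian, and
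\be
\label{anti}
\tfrac12\{H,O_i\}=J_i+u_i.
\ee
Let $K$ be the real symmetric matrix with $K_{ij}=\langle O_iO_j\rangle$ for $j\in N(i)$ and with all other entries zero. Let $\sigma_i=\sum_jK_{ij}^2$. The matrix $1+K$ is the real part of the Gram matrix of the vectors $O_i\psi$, so it is positive semi-definite. Taking the expectation value of \cref{anti} gives
\be
\label{mean}
\langle u_i\rangle=(KJ)_i=(\Psi-1)J_i,
\ee
and so by Cauchy--Schwarz
\be
\label{cs}
(\Psi-1)^2J_i^2\leq\sigma_ip_i.
\ee

We will also want to know that no coefficient is very small.

\begin{lemma}
\label{lemcrit}
Let $0<\delta\leq1$. Given any graph, let $G$ be a nonempty induced subgraph maximizing $\Psi(G)/n^\delta$, where $n$ is the number of vertices of $G$. Then the coefficients defined above for $G$ obey $J_i^2\geq\delta/n$ for all $i$.
\begin{proof}
This is clear if $n=1$. Otherwise, deleting vertex $i$ gives
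$$\Psi\,(1-J_i^2)=\sum_{j\neq i}\langle O_j\rangle^2\leq\Psi(G-i)\leq\Psi\,(1-1/n)^\delta\leq\Psi\,(1-\delta/n),$$
as claimed.
\end{proof}
\end{lemma}

Passing to an induced subgraph does not increase $\alpha$. So, in proving a bound on $\Psi/n^\delta$ for graphs of bounded independence number, we may assume that $J_i^2\geq\delta/n$.

\subsection{An Anti-commutation Identity}
Assume now that $\alpha(G)\leq2$. Then each $N(i)$ is a clique of $G$. Hence $\Psi p_i=\sum_{j\in N(i)}\langle O_j\rangle^2\leq1$, and
\be
\label{pbound}
u_i^2=h_i^2=p_i\leq1/\Psi.
\ee
For Hermitian $A,B$, let $\Cov(A,B)=\frac12\langle\{A,B\}\rangle-\langle A\rangle\langle B\rangle$. This is a positive semi-definite bilinear form. Let $C$ be the matrix with entries $C_{ij}=\Cov(u_i,u_j)$. It is positive semi-definite, and $C_{ii}\leq p_i$.

\begin{lemma}
\label{lemid}
If $v$ is supported on $N(i)$, then
\be
\label{identity}
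\tfrac12\{u_v,O_iH_v\}=J_i|v|^2.
\ee
Further, if $v$ is either the restriction of $J$ to $N(i)$ or the $i$-th row of $K$, then
\be
\label{cov}
\Cov(u_v,O_iH_v)=-\Psi(\Psi-2)J_i|v|^2.
\ee
\begin{proof}
Write $H=J_iO_i+h_i+R$, where $R$ is the sum of the terms that anti-commute with $O_i$. By \cref{anti}, $\frac12\{H,H_v\}=(J,v)+u_v$. Since $N(i)$ is a clique, $\frac12\{h_i,H_v\}=(J,v)$. Since $O_i$ commutes with $H_v$, it follows that
$$u_v=J_iO_iH_v+\tfrac12\{R,H_v\}.$$
The operator $\{R,H_v\}$ anti-commutes with $O_i$. It commutes with $H_v$, because $H_v^2=|v|^2$ is a scalar. So it anti-commutes with $O_iH_v$. Together with $(O_iH_v)^2=|v|^2$, this gives \cref{identity}.

By \cref{mean}, $\langle u_v\rangle=(\Psi-1)(J,v)$, while $\langle O_iH_v\rangle=(Kv)_i$. For the first choice of $v$, we have $(J,v)=|v|^2$ and $(Kv)_i=(\Psi-1)J_i$. For the second, we have $(J,v)=(\Psi-1)J_i$ and $(Kv)_i=|v|^2$. In both cases the covariance is $\bigl(1-(\Psi-1)^2\bigr)J_i|v|^2$.
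\end{proof}
\end{lemma}

So, for $\Psi$ to exceed $2$, the operators $J_iu_i$ must be negatively correlated, on average, across the edges of $\overline G$. As in Hoffman's bound on the chromatic number~\cite{Hoffman}, the least eigenvalue limits how negative such correlations can be.

\begin{proof}[Proof of \cref{thmeig}]
We may assume $\Psi>2$. Let $A$ be the adjacency matrix of $\overline G$. With the first choice of $v$ in \cref{lemid}, $O_iH_v=u_i$, and \cref{cov} reads $\sum_jA_{ij}J_jC_{ij}=-\Psi(\Psi-2)J_ip_i$. Multiply by $J_i$ and sum over $i$. Both $A+\tau$ and the matrix with entries $J_iC_{ij}J_j$ are positive semi-definite, so
$$-\Psi(\Psi-2)\sum_iJ_i^2p_i=\sum_{i,j}A_{ij}J_iC_{ij}J_j\geq-\tau\sum_iJ_i^2C_{ii}\geq-\tau\sum_iJ_i^2p_i.$$
By \cref{cs}, $p_i>0$ whenever $J_i\neq0$, so $\sum_iJ_i^2p_i>0$. Hence $\Psi(\Psi-2)\leq\tau$.
\end{proof}

\subsection{Bounding the Fluctuations}
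In general $\tau$ can be of order $n$, so \cref{thmeig} does not imply \cref{thmlim}. We will use the second choice of $v$ in \cref{lemid}, which replaces the adjacency matrix by $K$. We then need an upper bound on $C$. The idea is to split the fluctuations of $u_v$ by energy. Those near the top of the spectrum of $H$ are small because $\psi$ is optimal, and the rest are small because $u_v$ nearly commutes with $H$.

\begin{lemma}
\label{lemcomm}
For any unit vector $v$, we have $\Vert[H,u_v]\Vert\leq2\sqrt n/\Psi$.
\begin{proof}
Using \cref{anti} and $h_j^2=p_j$,
\begin{align*}
[H,u_j]&=\{H,O_j\}h_j-O_j\{H,h_j\}\\
&=2J_jh_j+2p_jO_j-2O_j\Bigl(p_j+\sum_{i\in N(j)}J_iO_ih_i\Bigr)\\
&=\sum_{i\in N(j)}J_iO_i\,(2J_j-2O_jh_i)=\sum_{i\in N(j)}J_iO_i\,[h_i,O_j].
\end{align*}
The last step uses $\{h_i,O_j\}=2J_j$ for $j\in N(i)$. Let $v[i]$ be the restriction of $v$ to $N(i)$. Then $[H,u_v]=\sum_iJ_iO_i[h_i,H_{v[i]}]$, and so
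$$\Vert[H,u_v]\Vert\leq2\sum_i|J_i|\sqrt{p_i}\,|v[i]|\leq2\Bigl(\sum_ip_i\Bigr)^{1/2}\Bigl(\sum_iJ_i^2|v[i]|^2\Bigr)^{1/2}.$$
By \cref{pbound}, the first sum is at most $n/\Psi$. The second equals $\sum_jv_j^2p_j$, which is at most $1/\Psi$.
\end{proof}
\end{lemma}

\begin{lemma}
\label{lemC}
$\Vert C\Vert\leq2(n\Psi)^{1/3}$.
\begin{proof}
Let $v$ be a real unit vector and let $\xi=(u_v-\langle u_v\rangle)\psi$, so that $(v,Cv)=|\xi|^2$. Let $w=v-(J,v)J$ and $\phi=H_w\psi$. Then $\phi=(H_v-\langle H_v\rangle)\psi$, so $\phi$ is orthogonal to $\psi$. By \cref{anti},
$$\xi=\tfrac12(\lambda+H)\phi.$$
For $\Delta>0$, let $\Pi$ project onto the eigenspaces of $H$ with eigenvalue at least $\lambda-\Delta$.

Let $g=|\Pi\phi|$. We claim that $g^2\leq\lambda\Delta/2$. Suppose $g>0$. The unit vector $\eta=\Pi\phi/g$ is orthogonal to $\psi$. In the state $\cos(x)\psi+\sin(x)\eta$, as $x\to0$, we have
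$$\langle H\rangle_x\geq\lambda-\Delta x^2,\qquad\langle H_w\rangle_x=2gx+O(x^2).$$
The vectors $J$ and $w$ are orthogonal and have norm at most $1$, so
$$\langle H\rangle_x^2+\langle H_w\rangle_x^2\leq\sum_i\langle O_i\rangle_x^2\leq\lambda^2.$$
The terms of order $x^2$ give $4g^2\leq2\lambda\Delta$, proving the claim. Since $\Vert H\Vert=\lambda$, it follows that $|\Pi\xi|^2\leq\lambda^3\Delta/2$.

For the rest of $\xi$, note that $(H-\lambda)\xi=[H,u_v]\psi$. By \cref{lemcomm}, $\Delta\,|(1-\Pi)\xi|\leq2\sqrt n/\Psi$. Altogether,
$$|\xi|^2\leq\frac{\Psi^{3/2}\Delta}2+\frac{4n}{\Psi^2\Delta^2}.$$
For $\Delta=2n^{1/3}\Psi^{-7/6}$, each term equals $(n\Psi)^{1/3}$.
\end{proof}
\end{lemma}

The remaining ingredient is that $\tr(K^3)=0$. This use of triangle-freeness is standard in the study of nearly orthogonal vectors; see, for example, Ref.~\cite{Rosenfeld}.

\begin{proof}[Proof of \cref{thmlim}]
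Let $\delta=7/23$. By \cref{lemcrit}, we may assume that $J_i^2\geq\delta/n$ for all $i$. We may also assume that $\Psi>2$. Let $\sigma=\sum_i\sigma_i=\tr(K^2)$. By \cref{cs,pbound}, $\sigma_i\geq\Psi(\Psi-1)^2J_i^2>0$, and so
\be
\label{sigmalow}
\sigma\geq\Psi(\Psi-1)^2.
\ee

Let $v$ be the $i$-th row of $K$. The variance of $u_v$ is $(KCK)_{ii}$, and the variance of $O_iH_v$ is at most $|v|^2=\sigma_i$. Applying Cauchy--Schwarz to \cref{cov} gives $(KCK)_{ii}\geq\Psi^2(\Psi-2)^2J_i^2\sigma_i$. Summing over $i$,
\be
\label{lower}
\tr(K^2C)\geq\frac\delta n\,\Psi^2(\Psi-2)^2\sigma.
\ee

Next we bound this trace from above. The matrix $K$ has zero diagonal and is supported on the edges of a triangle-free graph, so $\tr(K^3)=0$. Thus its positive and negative eigenvalues contribute equally to $\tr(|K|^3)$. The negative eigenvalues lie in $[-1,0)$, so $\tr(|K|^3)\leq2\tr(K^2)=2\sigma$. Also, $\tr(C)\leq n/\Psi$ by \cref{pbound}. By H\"older's inequality for Schatten norms and \cref{lemC},
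\be
\label{upper}
\bigl(\tr(K^2C)\bigr)^3\leq\bigl(\tr(|K|^3)\bigr)^2\tr(C^3)\leq4\sigma^2\,\Vert C\Vert^2\tr(C)\leq16\,\sigma^2n^{5/3}\Psi^{-1/3}.
\ee

Combining \cref{lower,upper},
$$\Psi^{19/3}(\Psi-2)^6\sigma\leq16\,\delta^{-3}n^{14/3}.$$
By \cref{sigmalow}, the left-hand side is at least $(\Psi-2)^{46/3}$. Since $16\,\delta^{-3}<576<2^{46/3}$, we find that $\Psi\leq2+2n^{7/23}\leq4n^{7/23}$.
\end{proof}

\subsection{Larger Independence Number}
Alon and Kahale~\cite{AK} showed that $\alpha(G)\leq a$ implies $\lov(G)=O(n^{1-2/(a+1)})$. An induction over neighborhoods, in the spirit of theirs, gives a smaller exponent for $\Psi$ at every fixed $a$.

\begin{corollary}
For each fixed integer $a\geq2$, if $\alpha(G)\leq a$ then $\Psi(G)=O(n^{1-2/(a+7/8)})$.
\begin{proof}
The case $a=2$ is \cref{thmlim}. Suppose the bound holds for $a-1$, with exponent $\gamma=1-2/(a-1/8)$. The claimed exponent for $a$ is $\delta=(1+\gamma)/(3-\gamma)$. We use the notation of \cref{optimal}, and we may assume that $J_j^2\geq\delta/n$ for all $j$ and that $\Psi\geq2$.

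Fix a vertex $i$ and let $d=|N(i)|$, which is nonzero by \cref{cs}. The subgraph of $G$ induced by $N(i)$ has independence number at most $a-1$. It is realized by the operators $O_j$ for $j\in N(i)$, and also by the operators $O_iO_j$. So $\Psi p_i=O(d^\gamma)$ and $\sigma_i=O(d^\gamma)$. Since $p_i\geq\delta d/n$, the first of these gives $d^{1-\gamma}=O(n/\Psi)$. Then \cref{cs} gives
$$\Psi^3=O(nd^{2\gamma})=O\bigl(n\,(n/\Psi)^{2\gamma/(1-\gamma)}\bigr).$$
Rearranging, $\Psi^{3-\gamma}=O(n^{1+\gamma})$.
\end{proof}
\end{corollary}

\section{Open Questions}
\label{open}
We have not determined whether $\Psi$ is unbounded on graphs with $\alpha=2$. In particular, the conjecture of Ref.~\cite{Hastings} that the triangle-free process gives such graphs remains open. The construction of \cref{separation} cannot give bounded $\alpha$, since by the Ramsey bound above this would require a number of qubits that grows as a power of $n$. We also have no reason to think that the exponents $0.0536\ldots$ and $7/23$ are optimal.

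\cref{thmsep} shows that any upper bound on $\Psi$ in terms of $\alpha$ alone must be at least exponential. \emph{Is there any such bound, and if so, is it exponential?}

\end{document}
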